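\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\Pol{\mathrm{Pol}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\al{\alpha}
\def\be{\beta}

\begin{document}

\title{On the strong non-rigidity of tight Euclidean designs of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Bannai and Suprijanto showed that the tight Euclidean $t$-designs in $\RR^2$ on the least possible number of circles are strongly non-rigid for $t\le5$. We decide the question for every $t$ and all radii. The answer is a periodicity condition on a Jacobi matrix formed from the radii. It holds for all radii exactly when $t\in\{2,3,4,5,6,7,9,11\}$, and otherwise on a nonempty nowhere dense set. For every $t$ we obtain tight designs in the plane in which all points (all antipodal pairs, if $t$ is odd) have different norms. We also give such designs in higher dimensions, among them tight $10$-designs in $\RR^{23}$, and we prove the conjecture of the same authors for all odd $t$.
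\end{abstract}

\maketitle

\section{Introduction}

Spherical designs, due to Delsarte, Goethals and Seidel \cite{DGS}, are finite subsets of a sphere that integrate polynomials of low degree exactly. Neumaier and Seidel \cite{NS} extended the notion to weighted sets on several concentric spheres. Their definition can be put as follows. As in \cite{BB}, the origin may be one of the points.

\begin{definition}
A finite set $X\subset\RR^n$ with a weight $w>0$ is a \emph{Euclidean $t$-design} if $\sum_{x\in X}w(x)f(gx)=\sum_{x\in X}w(x)f(x)$ for all $g\in O(n)$ and all polynomials $f$ of degree at most $t$.
\end{definition}

Let $\Pol_e$ be the space of polynomials of degree at most $e$, and let $\Pol_e^*$ consist of those with the parity of $e$. If $X=-X$, let $X^*$ contain one point of each set $\{x,-x\}\subseteq X$.

\begin{definition}
A Euclidean $2e$-design $X$ is \emph{tight} if restriction $\Pol_e\to\RR^X$ is bijective. A Euclidean $(2e+1)$-design $X$ is \emph{tight} if $X=-X$, $w(-x)=w(x)$, and restriction $\Pol_e^*\to\RR^{X^*}$ is bijective.
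\end{definition}

These are the tight and the antipodal tight Euclidean designs of \cite{BBS}. For a $t$-design with $0\notin X$, injectivity means that $X$ meets at least $[t/4]+1$ spheres about the origin. We always assume $t\ge2$.

Bajnok \cite{Baj} built tight $t$-designs in $\RR^2$ for every $t$ out of concentric regular polygons. Bannai, Bannai, Hirao and Sawa \cite{BBHS} proved that there are no others on $[t/4]+1$ circles (see also \cite{BSZ}). Designs on more circles were found by Bannai, Bannai and Suprijanto \cite{BBS}. They call a design strongly non-rigid if arbitrarily small deformations can move two points of one sphere to different spheres. Their main theorem establishes this property for the regular simplices and for the planar polygonal designs with $t=3,4,5$. Its proof uses the implicit function theorem, which does not apply for large $t$, where the equations outnumber the unknowns. The tight $5$-designs in the plane were later classified by Et.~Bannai \cite{Et}. For $t\ge6$ we know of no result on strong non-rigidity.

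In Section 2 we reduce tight designs in the plane to equations for a unitary Hankel matrix. Section 3 contains the main result, Theorem \ref{main}, a necessary and sufficient condition for strong non-rigidity for every $t$. It shows that the phenomenon found in \cite{BBS} persists for all radii when $t=6,7,9,11$, but is exceptional when $t=8$, $t=10$ or $t\ge12$. Even so, for every $t$ some polygonal design splits completely (Theorem \ref{max}). The proofs are in Section 4, where the deformations are written down with theta functions. Section 5 concerns higher dimensions and the conjecture at the end of \cite{BBS}. We prove that conjecture for odd $t$ and for $n=2$. For even $t\ge4$ and $n\ge3$ it remains open in general.

\section{Basic facts on designs on the cylinder}

Identify $\RR^2$ with $\CC$. Then $X$ is a $t$-design if and only if $\sum w(z)z^i\bar z^j=0$ for $i\ne j$, $i+j\le t$. We move the problem to the cylinder $S^1\times\RR$, with coordinates $(\zeta,\tau)$. For a finite positively weighted subset $Y$ of the cylinder, write $L(f)=\sum_Ywf$. For an integer $s\ge1$ put $a=1$ if $s$ is odd, $a=\frac12$ if $s$ is even, and
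\[
\ell=\tfrac{s+1}2,\qquad \Lambda=\{a,a+1,\dots,\ell\},\qquad K=|\Lambda|=[s/2]+1 .
\]

\begin{definition}
$Y$ is an \emph{$s$-design} if $L(\zeta^j\tau^i)=0$ for $j\ge1$, $i\ge0$, $i+j\le s$. It is \emph{tight} if moreover $|Y|=\sum_{\al\in\Lambda}2\al$ and $\tau$ takes at least $K$ values on $Y$.
\end{definition}

\begin{proposition}\label{transfer}
Tight $t$-designs in $\CC\setminus\{0\}$ correspond bijectively to the following sets.
\begin{itemize}
\item[(1)] For $t=2s+1$: tight $s$-designs with $\tau>0$. The pair $\pm z$ becomes $(z/\bar z,|z|^{-2})$, with weight $w(z)|z|^{2s}$.
\item[(2)] For even $t=s-1$: tight $s$-designs with $\tau\ne0$ that are invariant under $(\zeta,\tau)\mapsto(-\zeta,-\tau)$. The point $z$ becomes the pair $\pm(z/|z|,|z|^{-1})$, with weights $w(z)|z|^t$.
\end{itemize}
\end{proposition}

\begin{proof}
After the change of weight, $z^i\bar z^j$ becomes $\zeta^{(i-j)/2}\tau^{s-(i+j)/2}$ in (1), for even $i+j$, and $\zeta^{i-j}\tau^{t-i-j}$ in (2). The remaining moments vanish by symmetry. The conditions on the cardinality and on the number of circles also match.
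\end{proof}

Let $Y$ be a tight $s$-design. For $\al\in\Lambda$ let $P_\al(\tau)$ be the orthonormal polynomial for $L$ of degree $\ell-\al$, with leading coefficient $\sqrt{\om_\al}>0$. Put
\[
b_\al=L(\tau P_\al^2),\qquad m_j=L(\zeta^j\tau^{s+1-j})\quad(1\le j\le s+1),\qquad m_0=0 .
\]
We call $(\om,b,m)$ the \emph{data} of $Y$. The Jacobi matrix $J$ of the $P_\al$ has entries $J_{\al\al}=b_\al$ and $J_{\al,\al+1}=(\om_{\al+1}/\om_\al)^{1/2}$.

The next proposition follows a standard method for minimal cubature formulae, which describes them by commuting matrices with a Hankel block (cf.\ \cite{Sch,Xu}). Sums over $\be$ run through $\Lambda$.

\begin{proposition}\label{eqs}
Taking data is a homeomorphism from the tight $s$-designs onto the triples with $\om_\al>0$, $b_\al\in\RR$, $m_j\in\CC$ that satisfy
\begin{equation}\tag{U}
\sum_\be\om_\be m_{\al+\be}\bar m_{\gamma+\be}=\delta_{\al\gamma}/\om_\al\qquad(\al,\gamma\in\Lambda)
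\end{equation}
and the following equations. If $s$ is odd, then for $\al,\be\in\Lambda$,
\begin{gather}
\sum_\be\om_\be m_{\al+\be}\bar m_\be=m_\al,\tag{R}\\
(b_\al-b_\be)m_{\al+\be}=0.\tag{B}
\end{gather}
If $s$ is even, then for $\al,\be>a=\frac12$,
\begin{gather}
(b_\be-b_\al)m_{\al+\be}=\om_a(m_{\al-1/2}m_{\be+1/2}-m_{\al+1/2}m_{\be-1/2}),\tag{F}\\
(b_\al-b_a)m_{\al+1/2}+\om_am_1m_{\al-1/2}=\sum_\be\om_\be m_{\al+\be}\bar m_{\be-1/2}.\tag{G}
\end{gather}
\end{proposition}

\begin{proof}
Put $H_{\al\be}=\sqrt{\om_\al\om_\be}\,m_{\al+\be}$ and $H'_{\al\be}=\sqrt{\om_\al\om_\be}\,m_{\al+\be-1}$. Let $h$ and $v$ be the columns of $H$ and $H'$ with index $a$.

Given $Y$, fix a square root of $\zeta$ at each point. The functions
\[
\varphi_{\al,j}=\zeta^jP_\al(\tau)\qquad(\al\in\Lambda,\ j=-\al+\tfrac12,-\al+\tfrac32,\dots,\al-\tfrac12)
\]
are orthonormal for $\langle f,f'\rangle=L(f\bar f')$, because $|j-j'|+\deg P_\al P_\be\le s$. So they form a basis of $\CC^Y$. Call $\varphi_\al^-=\varphi_{\al,-\al+1/2}$ \emph{first} and $\varphi^+_\al=\varphi_{\al,\al-1/2}$ \emph{last}. By the design property, the operators $U$ and $T$ of multiplication by $\zeta$ and $\tau$ act as follows.
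\begin{itemize}
\item[(a)] $U\varphi_{\al,j}=\varphi_{\al,j+1}$ if $\varphi_{\al,j}$ is not last, and $U\varphi_\al^+=\sum_\be H_{\al\be}\varphi^-_\be$.
\item[(b)] $T$ is Hermitian. For $j\ge j'$, the entry $\langle T\varphi_{\al,j},\varphi_{\be,j'}\rangle$ is $J_{\al\be}$ if $j=j'$, is $H'_{\al\be}$ if $j-j'=\al+\be-1>0$, and is $0$ otherwise.
\end{itemize}

Now take any triple, and define $U,T$ by (a), (b) on a space with orthonormal basis $\varphi_{\al,j}$. Then $U$ is unitary if and only if $H$ is, which is (U). Assume this. We compute $\Delta=\langle TU\varphi,\varphi'\rangle-\langle T\varphi,U^*\varphi'\rangle$ on basis vectors.

If $\varphi$ is not last and $\varphi'$ is not first, then $\Delta=0$, since (b) depends only on $\al$, $\be$ and $j-j'$.

If $\varphi=\varphi_\al^+$ and $\varphi'=\varphi_{\be,j}$ is not first, then
\[
\Delta=(J_{\be-1,\be}H_{\al,\be-1}-H'_{\al\be})\,\delta_{j,-\be+3/2}+\bigl((H\bar H')_{\al\be}-J_{\be-1,\be}\delta_{\al,\be-1}\bigr)\delta_{j,\be-1/2},
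\]
where $J_{a-1,a}=0$. For $\be>a$, column $\be$ of $H'$ is $J_{\be-1,\be}$ times column $\be-1$ of $H$, so $\Delta=0$. The case $\be=a$ occurs only for odd $s$. It gives $H\bar v=v$, which is (R).

If $\varphi$ is not last and $\varphi'$ is first, we get the same conditions. Indeed, the antiunitary map $\varphi_{\al,j}\mapsto\varphi_{\al,-j}$ commutes with $T$ and exchanges $U$ and $U^*$.

Finally let $\varphi=\varphi^+_\al$, $\varphi'=\varphi^-_\be$, and put $B=\operatorname{diag}(b_\al)$. For odd $s$ we get $\Delta=(HB-BH)_{\al\be}$, which gives (B). For even $s$ we have $\varphi_a^+=\varphi_a^-$, and $\Delta$ is the $(\al,\be)$ entry of the antisymmetric matrix
\begin{equation}\label{C}
C=HB-BH+hv^{\sf T}-vh^{\sf T}+(H\bar v)\mathbf e^{\sf T}-\mathbf e(H\bar v)^{\sf T},
\end{equation}
where $\mathbf e$ is the unit vector with index $a$. The equation $C=0$ is (F) and (G). Thus our equations say exactly that $U$ is unitary and commutes with $T$.

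Suppose they hold, and define $P_\al$ by the recurrence of $J$, with $P_\ell=\sqrt{\om_\ell}$. By (b) and downward induction on $\al$, we have $\varphi_{\al,j}=U^{j-j_0}P_\al(T)\varphi_{\ell,j_0}/P_\ell$ for any fixed $j_0$. So $\varphi_{\ell,j_0}/P_\ell$ is a cyclic vector. The joint spectrum $Y$ of $(U,T)$ is therefore simple, and the spectral measure of this vector satisfies $L(\zeta^{j-j'}P_\al P_\be)=\langle\varphi_{\al,j},\varphi_{\be,j'}\rangle$. Induction on $i$ gives $L(\zeta^j\tau^i)=0$ for $j\ge1$, $i+j\le s$. Hence $Y$ is a tight $s$-design with the given data. Simple joint eigenvalues and their eigenprojections depend continuously on $(U,T)$.
\end{proof}

We record three consequences. First, a rotation through $\psi$ multiplies $m_j$ by $e^{ij\psi}$. So $Y$ is invariant under rotation through $2\pi/N$ if and only if $m_j=0$ for $N\nmid j$. Second, for odd $s$ the map $(\zeta,\tau)\mapsto(-\zeta,-\tau)$ changes only the sign of $b$. So the symmetry in Proposition \ref{transfer}(2) means $b=0$. Third, $1/w=\sum|\varphi_{\al,j}|^2$ depends only on $\tau$.

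\begin{lemma}\label{ba}
Let $s$ be even. If {\rm(U)} and {\rm(F)} hold and $m_{\al+1/2}\ne0$ for some $\al>a$, then {\rm(G)} holds for a suitable real $b_a$.
\end{lemma}

\begin{proof}
Start with any real $b_a$. By (F), the matrix \eqref{C} is $C=c\,\mathbf e^{\sf T}-\mathbf e\,c^{\sf T}$ for a vector $c$ with $c_a=0$. Since $\bar H=H^{-1}$, the matrix
\[
\bar HC=B-H^*BH+\mathbf ev^{\sf T}+\bar v\mathbf e^{\sf T}-(\bar Hv)h^{\sf T}-\bar h(H\bar v)^{\sf T}
\]
is Hermitian. Its entries with $\al,\be>a$ are $-\bar h_\al c_\be$. Hence $c_\al=\mu h_\al$ for $\al>a$, with $\mu$ real. Replacing $b_a$ by $b_a-\mu$ makes $C=0$.
\end{proof}

\section{Rigidity of tight Euclidean designs in $\RR^2$}

\begin{definition}[\cite{BBS}]
A Euclidean $t$-design $(\{x_i\},w)$ is \emph{strongly non-rigid} if there are Euclidean $t$-designs $(\{x_i'\},w')$, with points and weights arbitrarily close to the given ones, such that $\|x_i\|=\|x_j\|$ and $\|x_i'\|\ne\|x_j'\|$ for some $i,j$. We then say that a sphere \emph{splits}.
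\end{definition}

\begin{example}[\cite{Baj}]
Let $0<r_1<\dots<r_p$ with $p\le[t/4]+1$, and put $M=t+3-2p$. Give the points $r_k\exp(\pi i(2j+k)/M)$, $1\le j\le M$, the weight $r_k^{-M}\prod_{l\ne k}|r_k^2-r_l^2|^{-1}$. This is a $t$-design, and it is tight if $p=[t/4]+1$. We call it \emph{polygonal}, also after a rotation or a rescaling of the weights.
\end{example}

By \cite{BBHS}, every tight $t$-design $X$ on $[t/4]+1$ circles of positive radius is polygonal. We attach a matrix to it.

A Jacobi matrix is real, symmetric and tridiagonal, with positive off-diagonal entries. It is \emph{persymmetric} if it is also symmetric about the antidiagonal. Any distinct reals $\tau_i$ are the eigenvalues of exactly one persymmetric Jacobi matrix. This matrix depends continuously on them, and it is the Jacobi matrix of the measure with masses $\prod_{l\ne i}|\tau_i-\tau_l|^{-1}$ at the $\tau_i$ (see \cite{dBG}). We define an integer $N$ and a persymmetric Jacobi matrix $J(X)$ by the following table.
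\[
\begin{array}{c|c|c|c|c}
\text{type}&t&N&\text{eigenvalues of }J(X)&\text{row indices}\\ \hline
\text{I}&4k+1&k+1&r_i^{-2}&\frac12,\frac32,\dots,N-\frac12\\
\text{II}&4k+3&k+2&r_i^{-2}&1,2,\dots,N-1\\
\text{II}&4k+2&2k+3&\pm r_i^{-1}&1,2,\dots,N-1\\
\text{III}&4k&2k+1&\pm r_i^{-1}&0,1,\dots,N
\end{array}
\]
Write $c(\al)$ for the diagonal entry in row $\al$, and $c(\al+\frac12)$ for the $(\al,\al+1)$ entry. Then $c(x)=c(N-x)$, and for even $t$ the diagonal is zero.

\begin{theorem}\label{main}
Let $X$ be a tight $t$-design in $\RR^2$ on $[t/4]+1$ circles of positive radius. Then $X$ is strongly non-rigid if and only if some $d\in\{1,\dots,N-1\}$ satisfies the following two conditions.
\begin{itemize}
\item[(i)] $c(x)=c(x')$ whenever $x,x'\in\frac12\ZZ\cap[1,N-1]$ and $x-x'\in\{d,N-d\}$.
\item[(ii)] If $2\le d\le N-2$, then
\begin{align*}
\bigl(c(\tfrac12)-c(d-\tfrac12)\bigr)\bigl(c(\tfrac12)-c(d+\tfrac12)\bigr)&=c(d)^2&&\text{in type I},\\
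c(d-\tfrac12)^2+c(d+\tfrac12)^2&=c(\tfrac12)^2&&\text{in type III}.
\end{align*}
\end{itemize}
\end{theorem}

\begin{corollary}
All these designs are strongly non-rigid if $t\in\{2,3,4,5,6,7,9,11\}$. For every other $t$, the radii of the strongly non-rigid ones form a nonempty, closed, nowhere dense set.
\end{corollary}

\begin{proof}
For $t=2,3,4,5,7,9$ take $d=1$, and for $t=6,11$ take $d=2$. The conditions then follow from $c(x)=c(N-x)$.

For the other $t$ we may assume $d\le N/2$. Each such $d$ imposes a nontrivial polynomial equation on the free entries of $J(X)$. In types I and III with $d\ge2$, this is (ii). Otherwise it is $c(1)=c(1+d)$ for odd $t$, and $c(\frac32)=c(\frac32+d)$ for even $t$. Matrices with constant diagonals satisfy the conditions with $d=1$.
\end{proof}

\begin{example}
Let $t=8$, so that $X$ consists of three pentagons. Put $\tau_i=1/r_i$, $A=\tau_1-\tau_2+\tau_3$ and $D=(\tau_1-\tau_2)(\tau_2-\tau_3)(\tau_1+\tau_3)$. Then $c(\frac12)^2=\tau_1\tau_2\tau_3/A$, $c(\frac32)^2=D/A$ and $c(\frac52)=A$. So $X$ is strongly non-rigid if and only if $D=A^3$ or $\tau_1\tau_2\tau_3=D+A^3$. For the radii $1,2,3$ it is not.
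\end{example}

The next theorem extends the planar part of \cite[Corollary 3.9]{BBS} to all $t$, with the largest possible number of circles.

\begin{theorem}\label{max}
For every $t$ there are infinitely many non-similar tight $t$-designs $X$ in $\RR^2$ on $|X|$ circles if $t$ is even, and on $|X|/2$ circles if $t$ is odd.
\end{theorem}

It remains to consider tight designs that contain the origin. For these, $t=4k$ or $t=4k+1$, and the other points form a polygonal design on $k$ circles \cite{BB,BBHS}.

\begin{proposition}\label{origin}
A tight $t$-design in $\RR^2$ that contains the origin is strongly non-rigid if and only if $t=4k$ and its $k$ positive radii are proportional to $1/\cos\frac{i\pi}{2k+1}$, $1\le i\le k$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

Parts (1)--(4) below prove Theorem \ref{main}. Parts (5) and (6) derive Theorem \ref{max} and Proposition \ref{origin} from the same construction.

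Let $Y$ correspond to $X$ under Proposition \ref{transfer}. It consists of regular $N$-gons on $s+2-N$ circles, and $\zeta^N$ alternates in sign from circle to circle. The equations $L(\zeta^N\tau^i)=0$, $i\le s-N$, force the masses of the circles to be proportional to $\prod_{l\ne i}|\tau_i-\tau_l|^{-1}$. Hence $J=J(X)$, except that row and column $0$ are deleted in type III. In particular $\ell=N-\frac12$, $N-1$, $N$ in types I, II, III respectively.

We have $m_j=0$ for $N\nmid j$, and $m_{2N}$ exists only in type III. After rotating $Y$ and rescaling its weights, (U) and (R) give
\begin{equation}\label{base}
m_N=1,\qquad \om_\al\om_{N-\al}=1\quad(\al\ne N),\qquad \om_Nm_{2N}=1\ \text{ in type III}.
\end{equation}

\medskip\noindent{\bf (1) Reduction to the cylinder.}
Call $J(X)$ \emph{good} if $Y$ is a limit of tight $s$-designs $Y'$ that have $m_j\ne0$ for some $j$ with $N\nmid j$, and that have $b=0$ if $t$ is even. We show that $X$ is strongly non-rigid if and only if $J(X)$ is good. For $t=3$ the condition of the theorem is void, so there we need only the ``if'' part.

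Let $Y'$ be a tight $s$-design close to $Y$. If it is invariant under rotation through $2\pi/N$, no circle splits. Conversely, if no circle splits, then $Y'$ has $N$ points of equal weight on each of $s+2-N$ circles. For $1\le j\le N-1$ we have $L(\zeta^j\tau^i)=0$ for $i\le s+1-N$. By Vandermonde's determinant, $\sum\zeta^j=0$ on each circle. So each circle carries a regular $N$-gon, and $Y'$ is invariant.

It remains to see that every $t$-design $X'$ close to $X$ is tight. For even $t$ this is clear. Let $t=2s+1\ge5$ and $k=[s/2]\ge1$. Let $F$ be the complexification of $\Pol_s^*$, restricted to $X'$. It has dimension $|X|/2$. The spaces $zF$ and $\bar zF$ are orthogonal to $F$, so both equal $F^\perp$. Thus $F$ is stable under $\zeta^{\pm1}$, where $\zeta=z/\bar z$. It is therefore spanned by the functions $z^{s-2k}\zeta^j|z|^{2l}$ with $j\in\ZZ$ and $0\le l\le k$.

A line through $0$ contains at most $k$ antipodal pairs of $X$, since consecutive polygons have no direction in common. So the functions with $l\le k-1$ already span a space of dimension $|X|/2$ on $X$, and hence on $X'$. It follows that $F$ is stable under $|z|^2$, and so under $z^2$. Then $F$ consists of all functions $z^{s-2k}f(z^2)$. Thus $z^2$ takes only $|X|/2$ values, and $X'=-X'$. Finally, $F\perp zF$ gives $w(-z)=w(z)$.

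\medskip\noindent{\bf (2) Necessity.}
We may assume $N\ge3$, since the condition is void for $N=2$. Let $Y'\to Y$ as in (1), and put $\eta=\max_{N\nmid j}|m_j|>0$. Along a subsequence, $m_j/\eta\to\eps_j$ for $N\nmid j$, with $\eps\ne0$. Divide the equations of Proposition \ref{eqs} by $\eta$. A product of two such $m_j$ is $O(\eta^2)$. So, by \eqref{base}, the limit of (U) and of (B) or (F) is
\begin{align}
\om_{\al+d}\,\bar\eps_{N+d}+\om_\al\,\eps_{N-d}&=0&&(d\ge1;\ \al,\al+d\in\Lambda\setminus\{N\}),\label{L1}\\
(b_\al-b_\be)\,\eps_{\al+\be}&=0&&(\al,\be\in\Lambda\cap[1,N-1],\ \al+\be\ne N),\label{L2}
\end{align}
where $\om,b$ now belong to $Y$. From (G), from (R), and from (U) with $\gamma=N$, we get
\begin{align}
\text{I:}&\quad(b_{d+1/2}-b_{1/2})\,\eps_{N-d}=\om_{d+1/2}\,\bar\eps_d,\label{LI}\\
\text{II:}&\quad\eps_d=\om_{N-d}\,\bar\eps_{N-d},\label{LII}\\
\text{III:}&\quad\eps_d=\om_{N-d}\,\bar\eps_{N-d}+\om_N\,\eps_{N+d},\qquad\eps_{2N-d}=-\om_d\,\bar\eps_{N+d}.\label{LIII}
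\end{align}
Here $1\le d\le N-2$ in \eqref{LI}, and $1\le d\le N-1$ in the other two lines.

Suppose $\eps_{N-d}\ne0$ with $1\le d\le N-2$. By \eqref{L1}, $\om_{\al+d}/\om_\al$ is constant on its range. By \eqref{L2}, $b_\al=b_{N-d-\al}=b_{\al+d}$ for $\al,\al+d\in[1,N-1]$. So $c$ has period $d$ on $[1,N-1]$. In particular, if $\eps_{N-1}\ne0$, the conditions hold with $d=1$.

Let $\eps_{N-1}=0$. The equations above then give $\eps_j=0$ for all $j\equiv\pm1\pmod N$. Since $\eps\ne0$, \eqref{L1} yields $d\in[2,N-2]$ with $\eps_{N-d}\ne0$. Then also $\eps_d\ne0$. In type I this follows from \eqref{LI} for $N-d$, and in type II from \eqref{LII}. In type III we get in turn $\eps_{N+d}\ne0$, $\eps_{2N-d}\ne0$ and $\eps_d\ne0$. So $c$ has both periods $d$ and $N-d$, which is (i).

In type I, multiply \eqref{LI} for $d$ by the conjugate of \eqref{LI} for $N-d$. This gives
\[
(b_{d+1/2}-b_{1/2})(b_{d-1/2}-b_{1/2})=\om_{d+1/2}/\om_{d-1/2}=c(d)^2 .
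\]
In type III, \eqref{L1} and the second equation of \eqref{LIII} give
\[
\bar\eps_{N-d}=-\frac{\om_{N-1}}{\om_{N-1-d}}\,\eps_{N+d},\qquad \eps_d=\frac{\om_{N-1}\om_d}{\om_{d-1}}\,\eps_{N+d}.
\]
The first equation of \eqref{LIII} becomes $\om_N/\om_{N-1}=\om_d/\om_{d-1}+\om_{N-d}/\om_{N-1-d}$. In both types we have obtained (ii).

\medskip\noindent{\bf (3) Sufficiency when $g=\gcd(d,N)>1$.}
We begin with two remarks that also apply in (4). First, goodness makes sense on the cylinder for arbitrary real eigenvalues. It passes to limits, and it is preserved by affine changes of $\tau$ (linear ones if $t$ is even).

Second, it suffices to find solutions of (U) and of (R), (B) or (F) with the following properties: $\om$ and $m$ converge, the limit of $\om$ is positive, the $m_j$ with $N\nmid j$ tend to $0$ but are not all $0$, and the entries of $J$ other than $b_{1/2}$ tend to those of $J(X)$. Indeed, Lemma \ref{ba} supplies $b_{1/2}$, and (G) with $\al=\ell$ gives $b_{1/2}-b_\ell\to0$. In the limit, (U) determines $|m_N|$ and (R) determines $m_{2N}$. So the limit is $Y$, up to a rotation and a factor in the weights. For even $t$ we shall always have $b=0$.

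Now let $g>1$. The orbits of $x\mapsto x+d$ on $\frac12\ZZ/N\ZZ$ are the classes modulo $g$. Each contains at most one of $0,\pm\frac12$. So (i) says that $c$ has period $g$ on $[1,N-1]$; this is the argument of Fine and Wilf \cite{FW}. Condition (ii) becomes
\[
c(\tfrac12)=c(g-\tfrac12)\pm c(g)\ \text{ in type I},\qquad c(\tfrac12)^2=2c(g-\tfrac12)^2\ \text{ in type III}.
\]
Replacing $\tau$ by $-\tau$ if necessary, we may assume the minus sign. Scale $\tau$ so that $\om$ has period $g$ on $\Lambda\setminus\{N\}$, and restore \eqref{base}. Let $\om^0$ be the periodic extension. Then $\om^0_\al\om^0_\be=1$ whenever $g\mid\al+\be$. In type I we have $c(g)=\om^0_{1/2}$, and in type III we have $\om_N=2=2\om_N^0$.

Let $\vartheta$ increase to $\pi/N$, and put $\sigma=\sin N\vartheta$. Let $\mathcal A,\mathcal B\subseteq\Lambda$ be opposite classes modulo $g$. They have the same size. Put
\[
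R(z)=\frac{\prod_{\al\in\mathcal A}\sin(z+\al\vartheta)}{\prod_{\be\in\mathcal B}\sin(z-\be\vartheta)},\qquad
\tilde\om_\be=\operatorname*{Res}_{z=\be\vartheta}R\quad(\be\in\mathcal B).
\]
This defines $\tilde\om$ on all of $\Lambda$. Put $\tilde m_j=1/\sin j\vartheta$ if $g\mid j$, and $\tilde m_j=0$ otherwise.

For $\al,\gamma\in\mathcal A$, the function $R(z)/(\sin(z+\al\vartheta)\sin(z+\gamma\vartheta))$ has period $\pi$ and vanishes at $\pm i\infty$. So its residues in a period strip sum to zero. Besides the points $\be\vartheta$, it has a pole only if $\al=\gamma$, at $-\al\vartheta$, with residue $-1/\tilde\om_\al$. Thus $(\tilde\om,\tilde m)$ satisfies (U). For odd $s$ and the class $0$, take $\gamma=0$ instead. The extra pole at $0$ gives (R) up to a sign independent of $\al$. On the other classes both sides of (R) vanish.

We have $\sin(\al+\be)\vartheta<0$ exactly when $\al+\be>N$. Pair $\al\in\mathcal A\setminus\{N\}$ with $N-\al\in\mathcal B$. This shows that $\tilde\om_\be$ has $|\mathcal B|-1$ negative factors, or $|\mathcal B|$ if $N\in\mathcal A$. So $\tilde\om$ has constant sign on $\mathcal A\cup\mathcal B$. The same pairing shows that $|\tilde\om_\be|/\sigma\to1$ for $\be\ne N$, and $|\tilde\om_N|/\sigma\to2$. Hence
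\[
\om_\be=\om^0_\be\,|\tilde\om_\be|/\sigma,\qquad m_j=\pm\sigma\tilde m_j
\]
satisfy (U), and (R) for a suitable sign. They have the required limits, and $m_g\ne0$.

For odd $s$ take $b_\al=c(\al)$. Then (B) holds, because $c$ is symmetric and periodic. For even $s$ take the plus sign, let $c^0$ be the periodic extension of $c|_{[1,N-1]}$, and put, for $\al>\frac12$,
\[
b_\al=c^0(\al)+\om_{1/2}\,\sigma\cdot\begin{cases}\cot(\al+\frac12)\vartheta&\text{if }g\mid\al+\frac12,\\ -\cot(\al-\frac12)\vartheta&\text{if }g\mid\al-\frac12,\\ 0&\text{otherwise}.\end{cases}
\]
Then (F) reduces to $\cot x+\cot x'=\sin(x+x')/(\sin x\sin x')$. We have $b_\al\to c(\al)$ for $\al<\ell$, and $b_\ell\to c(g-\frac12)-c(g)=c(\ell)$. So $J(X)$ is good.

\medskip\noindent{\bf (4) Sufficiency when $\gcd(d,N)=1$.}
Since $d$ and $N-d$ play the same role, assume $d\le N/2$. Let $ud\equiv1\pmod N$ with $1\le u<N$, and put
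\[
\chi_j=[(j+1)u/N]-[ju/N]\in\{0,1\}\qquad(1\le j\le N-2).
\]
By (i), $c$ is constant on the integers in $[1,N-1]$. The step $j\mapsto j+d$ raises the residue of $ju$ modulo $N$ by one, and the excluded values $j=0,-1$ have residues $0$ and $N-u$. So $c(j+\frac12)$ is constant for residues in $[1,N-u-1]$, where $\chi_j=0$, and for residues in $[N-u+1,N-1]$, where $\chi_j=1$. If $d\ge2$, then $\chi_d=0$ and $\chi_{d-1}=1$. If $d=1$, all $\chi_j$ are $0$.

By (ii) and the first remark in (3), it is enough to treat the following matrices:
\begin{equation}\label{target}
\begin{array}{llll}
\text{I:}&c(j)=1,&c(j+\frac12)=\pm\chi_j(q^{-1/2}-q^{1/2}),&c(\frac12)=\pm q^{-1/2};\\[2pt]
\text{II:}&c(j)=0,&c(j+\frac12)^2=q^{\chi_j};\\[2pt]
\text{III:}&c(j)=0,&c(j+\frac12)^2=q^{-\chi_j},&c(\frac12)^2=1+q^{-1}.
\end{array}
\end{equation}
Here $q>0$ and $q\ne1$, and one common choice of the sign suffices. In type III with $d=1$ we also need $q<-1$. Note that $N$ is odd in that type.

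For $0<\rho<|y|<1$ we use the classical functions (see \cite{Weil})
\[
\theta(x)=\prod_{l\ge0}(1-\rho^lx)(1-\rho^{l+1}/x),\qquad E(x)=-\frac{x\theta'(x)}{\theta(x)},\qquad \Phi_y(x)=\sum_{l\in\ZZ}\frac{y^l}{1-\rho^lx}.
\]
They satisfy $\theta(\rho x)=\theta(1/x)=-\theta(x)/x$, $E(\rho x)=E(x)+1$ and $\Phi_y(\rho x)=\Phi_y(x)/y$. Kronecker's function $\Phi_y$ is a nonzero constant multiple of $\theta(xy)/\theta(x)$.

\begin{lemma}\label{ell}
Let $\xi\ne0$ be real, positive if $s$ is even, with $\xi^j\notin\rho^\ZZ$ for $1\le j\le s+1$. Put $\Sigma=\sum_{\al\in\Lambda}\al$. Let $\kappa\in\ZZ$, $\lambda>0$ and $|y|^2=\rho^\kappa\xi^{-2\Sigma}$. Suppose that the numbers
\[
A_\be=\frac{\xi^\kappa}{\lambda^2}\cdot\frac{\theta(\xi^{\be+1+\ell})\,\theta(\xi^{\be-\ell})}{\theta(\xi^{\be+a})\,\theta(\xi^{\be+1-a})}\qquad(\be\in\Lambda,\ \be<\ell)
\]
are positive. Then there are $\om_\be>0$ with $\om_{\be+1}/\om_\be=A_\be$ such that $m_j=\pm\lambda^j\Phi_y(\xi^j)$ satisfies {\rm(U)}. For odd $s$, one choice of the sign satisfies {\rm(R)}. For even $s$, the plus sign and $b_\al=\om_a(E(\xi^{\al+1/2})-E(\xi^{\al-1/2}))$ satisfy {\rm(F)}.
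\end{lemma}

\begin{proof}
The function $R(x)=x^\kappa\xi^{-\Sigma}\prod_{\be\in\Lambda}\theta(x\xi^\be)/\theta(x\xi^{-\be})$ satisfies $R(\rho x)=|y|^2R(x)$ and $R(x)R(1/x)=1$. Define real numbers $\tilde\om_\be$ by $R(x)\sim\tilde\om_\be/(1-x\xi^{-\be})$ near $\xi^\be$. Then $R(x)\sim-(1-x\xi^\al)/\tilde\om_\al$ near $\xi^{-\al}$. The product formula for $\tilde\om_\be$ telescopes to $\tilde\om_{\be+1}/\tilde\om_\be=\lambda^2A_\be$. So all $\tilde\om_\be$ have the same sign.

The differential $R(x)\Phi_y(x\xi^\al)\Phi_{\bar y}(x\xi^\gamma)\,dx/x$ lives on the torus $\CC^*/\rho^\ZZ$, so its residues sum to zero. This says
\[
\sum_\be\tilde\om_\be\,\Phi_y(\xi^{\al+\be})\,\overline{\Phi_y(\xi^{\gamma+\be})}=\delta_{\al\gamma}/\tilde\om_\al\qquad(\al,\gamma\in\Lambda).
\]
For odd $s$ and $\gamma=0$, the right side is $-R(1)\Phi_y(\xi^\al)$ instead, and $R(1)=\pm1$. Now $\om_\be=\lambda^{-2\be}|\tilde\om_\be|$ gives (U) and (R).

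For fixed $z$, the function $\Phi_y(x)\Phi_y(z/x)-\Phi_y(z)(E(x)+E(z/x))$ is invariant under $x\mapsto\rho x$ and has no poles. So it is constant. Taking $z=\xi^{\al+\be}$ and comparing $x=\xi^{\al-1/2}$ with $x=\xi^{\al+1/2}$ gives (F).
\end{proof}

Put $N'=2\Sigma/N$, which is $N$, $N-1$, $N+1$ in types I, II, III. Fix $q$ and $\psi\notin\pi\ZZ$, and let $\rho\to0$ with
\[
\xi^N=q\rho^u,\qquad \lambda^2=\xi q^{-u},\qquad \kappa=uN'+1,\qquad y=(\rho q^{-N'})^{1/2}e^{i\psi}.
\]
Here $\xi$ is real with the sign of $q$. The quasi-periodicity of $\theta$ gives
\begin{equation}\label{qp}
\theta(\xi^{i+N})\,\theta(\xi^{j-N})=\xi^{u(j-i)}q^{-2u}\rho^{-u^2}\,\theta(q\xi^i)\,\theta(\xi^j/q),
\end{equation}
and therefore
\[
A_\be=\frac{\theta(q\xi^i)}{\theta(\xi^i)}\cdot\frac{\theta(\xi^j/q)}{\theta(\xi^j)},\qquad
(i,j)=\begin{cases}(\be+\frac12,\be+\frac12)&\text{in type I},\\(\be,\be+1)&\text{in type II},\\(\be+1,\be)&\text{in type III}.\end{cases}
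\]
For $N\nmid i$ we have $\theta(q^{\pm1}\xi^i)/\theta(\xi^i)\to q^{\mp[iu/N]}$. Also $\theta(q\xi^N)/\theta(\xi^N)\to q^{-u}(1+q)$. Hence $A_\be$ tends to the value of $c(\be+\frac12)^2$ prescribed by \eqref{target}. In particular, Lemma \ref{ell} applies for small $\rho$.

The $l$-th term of the series for $m_j$ has modulus
\begin{equation}\label{term}
|q|^{-(uj+N'l)/2}\,\frac{|x|^{1/2}}{|1-x|},\qquad x=\rho^l\xi^j .
\end{equation}
So $m_j\to0$ for $N\nmid j$, while $m_N$ and $m_{2N}$ have nonzero limits. By (U) with $\al=\gamma$, the $\om_\al$ then have positive limits. Also $m_1\ne0$, because $\xi y$ is not real.

For odd $s$ take $b=0$. In type I we have $|m_N|\to q^{1/2}/|1-q|$, and so $\om_{1/2}\to|1-q|/q^{1/2}$. Moreover $E(\xi^j)\to[ju/N]$ for $N\nmid j$, and $E(\xi^N)\to u+q/(1-q)$. Thus $b_{j+1/2}/\om_{1/2}\to\chi_j$ for $1\le j\le N-2$, and $b_\ell/\om_{1/2}\to1/(1-q)$. These are the entries in \eqref{target}, with the sign of $1-q$. So $J(X)$ is good, and Theorem \ref{main} is proved. \qed

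\medskip\noindent{\bf (5) Proof of Theorem \ref{max}.}
For $N=2$, that is $t=3,5$, see \cite[Corollary 3.9]{BBS}. Let $N\ge3$, and take the family $Y'$ of (4) with $d=u=1$ and $q>1$. Normalize its limit $Y$ by \eqref{base}. Then $\om_\al=1$ for $\al\ne N$, and (a) gives $\zeta^{-N}P_{N-\al}=P_\al$ on $Y$ for these $\al$. In particular $\zeta^N=\pm1$ on $Y$.

Define $\eta$ and $\eps$ as in (2). By \eqref{term}, $\eps_j=0$ unless $j\equiv\pm1\pmod N$, and $\eps_{N-1}\ne0$. Before the normalization, the leading terms of $m_{N-1}$ and $m_N$ are real multiples of $y^{-1}$. So $\eps_{N-1}$ is a real multiple of $e^{-i\psi'}$, where $N\psi'\equiv\psi\pmod\pi$. Since $\psi\notin\pi\ZZ$, the function $\Re(\eps_{N-1}\zeta)$ takes $N$ different values on each polygon of $Y$.

On $Y'$ put
\[
Q(\tau)=(\tau-b_a)P_a-J_{a,a+1}P_{a+1},\qquad W=\sum_{\be\ne N}v_\be\,\zeta^{-(\be+a-1)}P_\be(\tau),
\]
so that $W=O(\eta)$. Apply (b) to $\varphi_a^+$. This gives $Q=2\Re W$ in type I and $Q=W$ in type II. In type III it gives $|Q-W|=|v_NP_N|$, a constant that stays away from $0$. In every case, two points of $Y'$ with the same $\tau$ have the same value of $\Re W$ up to $O(\eta^2)$.

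Equations \eqref{L1} and \eqref{LI}--\eqref{LIII} give $\eps_1=\mu\bar\eps_{N-1}$. Here $\mu=b_{3/2}-b_{1/2}$, $1$, $1-\om_N$ in types I, II, III. Hence
\[
\frac{\Re W}{\eta}\to\Re(\eps_{N-1}\zeta)\,G(\tau),\qquad
G=\begin{cases}P_{1/2}+\mu P_{3/2}&\text{in type I},\\(1+\mu)P_1&\text{in types II, III}.\end{cases}
\]
At a point of $Y$, the $P_\al(\tau)$ are entries of an eigenvector of $J(X)$, and the end entries of such a vector are nonzero. So $G\ne0$ in type II. In type III, $1+\mu=1-1/q\ne0$, and $P_1\ne0$ because $\tau\ne0$. In type I we have $b_{3/2}=0$, $|\mu|=q^{-1/2}<1$ and $|\tau|\le2$, so $G=(1+\mu^2+\mu\tau)P_{1/2}\ne0$.

Therefore $\tau$ is injective on $Y'$ for small $\rho$. For odd $t$, translate $\tau$ to make it positive. Proposition \ref{transfer} gives the required designs. Infinitely many of them are non-similar, because the ratio of two of their radii tends to $1$ without being $1$. \qed

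\medskip\noindent{\bf (6) Proof of Proposition \ref{origin}.}
Let $X'$ be a $t$-design close to $X$. Let $F$ be the complexification of $\Pol_{2k}^*$ (for $t=4k+1$) or of $\Pol_{2k}$ (for $t=4k$), restricted to $X'$.

If $t=4k+1$, then $|X'|=2\dim F-1$ and $F\perp zF$. So multiplication by $z$ is not injective on $F$. Hence $0\in X'$, and $F$ contains the indicator function of $0$. The latter also holds if $t=4k$ and $0\in X'$. This function is a multiple of the reproducing kernel of $F$ at $0$. By rotation invariance, that kernel is a polynomial of degree at most $k$ in $|z|^2$. So $X'\setminus\{0\}$ lies on $k$ circles, and no circle splits.

If $t=4k$ and $0\notin X'$, some circle does split. Otherwise $X'$ would be polygonal on $k+1$ circles, one of which has a single point. So we must decide when $X$ is a limit of tight designs $X'$ that avoid $0$.

Put $s=t+1$, $K=2k+1$ and now $N=K+2$. The image $Y_0$ of $X\setminus\{0\}$ consists of regular $N$-gons on $K-1$ circles. Its Jacobi matrix $J_0$, with rows $2,\dots,K$, is persymmetric with eigenvalues $\pm1/r_i$. The condition on the radii says that the off-diagonal entries of $J_0$ are all equal.

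\emph{Necessity.} Let $X'\to X$, and let $z_0\in X'$ tend to $0$. We have $m_j=2\sum w(z)z^j/|z|^2$. So $|m_1|\asymp1/|z_0|$, the moduli of $m_2$ and $m_N$ have positive limits, and the other $m_j$ tend to $0$. The $\om_\al$ with $\al\ge2$ tend to those of $Y_0$, and $1/\om_1\to2w(0)$. By (R), $m_{\al+1}\bar m_1$ is bounded for $2\le\al\le K$, and it stays away from $0$ for $\al=K$. So $m_j=O(|z_0|)$ for $3\le j<N$, and $|m_{N-1}|\asymp|z_0|$.

Put $\eta=\max\{|m_j|:j\ge3,\ j\ne N\}$. As in (2), equation (U) with $\al,\gamma\ge2$ gives \eqref{L1} for $2\le\al<\al+d\le K$. This forces $\eta\asymp|z_0|$, so that $\eps_{N-1}\ne0$. Then $\om_{\al+1}/\om_\al$ is constant for $\al\ge2$, as required.

\emph{Sufficiency.} Fix $q<1$, $q\ne0$. Apply Lemma \ref{ell} with $\xi^N=q\rho$, $\lambda^2=\xi/q$, $\kappa=N-2$ and $y>0$, and take $b=0$. By \eqref{qp},
\[
A_\be=\frac{\theta(q\xi^{\be-1})\,\theta(\xi^{\be+2}/q)}{\theta(\xi^\be)\,\theta(\xi^{\be+1})}.
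\]
As $\rho\to0$, this tends to $1-q$ for $\be=1$ and to $1$ for $\be\ge2$. Since $y\asymp|\xi|^{N/2-1}$, the terms $l=0$ and $l=-1$ of $m_j$ have orders $|\xi|^{j/2}$ and $|\xi|^{1+|j-N|/2}$. The other terms sum to $o(|\xi|)$. Divide the weights by $|\xi|$. Then $|m_1|\to\infty$, the numbers $m_2$ and $m_N$ have nonzero limits, and the other $m_j$ tend to $0$. By (U), the $\om_\al$ have positive limits.

The only unbounded entries of $T$ are $H'_{11}$ and its conjugate, which link $\varphi_1^+$ and $\varphi_1^-$. So exactly two eigenvalues of $T$ are unbounded, and they give one point $z_0\to0$. The other joint eigenvectors of $(U,T)$ tend to the span of the $\varphi_{\al,j}$ with $\al\ge2$. On that span, (a) and (b) converge to the multiplication operators of $Y_0$, up to a similarity and a factor in the weights. So the other points and weights converge to those of $X\setminus\{0\}$.

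Finally, $2w(z_0)$ has the same limit as $|m_2|$. By (U), this is the limit of $1/\om_1$, and hence of $(1-q)/\om_2$. As $q$ varies we obtain a dense set of weights at the origin, and the rest follow by taking limits. \qed

\section{Tight Euclidean designs in $\RR^n$}

Let $\eps_S=1$ if $0\in X$, and $\eps_S=0$ otherwise. The conjecture in \cite[Section 6]{BBS} concerns a tight $2e$- or $(2e+1)$-design on more than $[(e+\eps_S)/2]+1$ spheres. It asserts that if one exists, then infinitely many tight designs of that strength exist. We read it with the dimension fixed and with designs counted up to similarity. Theorem \ref{max} proves it for $n=2$. Its hypothesis implies that there are at least two positive radii, so the next result proves it for odd $t$.

\begin{theorem}\label{odd}
Let $X$ be a tight $(2e+1)$-design in $\RR^n$ that meets at least two spheres of positive radius. Then $X$ lies in a continuous family of non-similar tight $(2e+1)$-designs, all on the same number of spheres.
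\end{theorem}

\begin{proof}
For $\mu\ge0$, replace $x$ by $x'=x/(1+\mu\|x\|^2)^{1/2}$, with weight $w'(x')=w(x)(1+\mu\|x\|^2)^e$. If $f$ is homogeneous of degree $2l\le2e$, then
\[
\sum w'(x')f(x')=\sum w(x)f(x)(1+\mu\|x\|^2)^{e-l}.
\]
The polynomial on the right has degree at most $2e$, so the sum is unchanged when $f$ is composed with an orthogonal map. Odd moments vanish by antipodality. The numbers of points and of spheres are preserved, and so is the origin. Hence the new design is tight. The ratio of the largest to the smallest positive radius decreases strictly with $\mu$.
\end{proof}

In dimension $n\ge3$, the only tight design of even strength $t\ge6$ that we know of in the literature is the $6$-design on two spheres in $\RR^{22}$ of \cite{BBSh}. Central projection gives many more. The device is the familiar dehomogenization of sums of powers of linear forms (cf.\ \cite{Rez}).

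\begin{theorem}\label{proj}
Let $Z\subset S^n$ be a tight spherical $(2e+1)$-design, that is, an antipodal one with $\binom{n+e}e$ pairs. Let $\boldsymbol a$ be a unit vector orthogonal to no point of $Z$. Then the points $z/\langle z,\boldsymbol a\rangle-\boldsymbol a$, $z\in Z^*$, with weights $\langle z,\boldsymbol a\rangle^{2e}$, form a tight Euclidean $2e$-design $X_{\boldsymbol a}$ in $\boldsymbol a^\perp\cong\RR^n$. For generic $\boldsymbol a$, its points have pairwise different norms. Every $X_{\boldsymbol a}$ with two points of equal norm is strongly non-rigid.
\end{theorem}

\begin{proof}
Let $f$ be a polynomial of degree at most $2e$ on $\boldsymbol a^\perp$. Then $\tilde f(z)=\langle z,\boldsymbol a\rangle^{2e}f(z/\langle z,\boldsymbol a\rangle-\boldsymbol a)$ is a form of degree $2e$. So $\sum wf$ is $|Z^*|$ times the average of $\tilde f$ over $S^n$. This average is invariant under the stabilizer of $\boldsymbol a$, and it is positive if $f$ is a nonzero square. As $|X_{\boldsymbol a}|=\dim\Pol_e$, the design is tight.

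The squared norms are $\langle z,\boldsymbol a\rangle^{-2}-1$. They are pairwise different when $\boldsymbol a$ avoids finitely many hyperplanes. This can be achieved by an arbitrarily small rotation of $Z$.
\end{proof}

Tight spherical $5$-designs exist in $\RR^7$ and $\RR^{23}$, tight $7$-designs in $\RR^8$ and $\RR^{23}$, and a tight $11$-design in $\RR^{24}$ \cite{DGS}. The ratio of the extreme norms of $X_{\boldsymbol a}$ is unbounded as $\boldsymbol a$ varies. This gives the following.

\begin{corollary}\label{high}
For $(n,t)=(6,4)$, $(22,4)$, $(7,6)$, $(22,6)$ and $(23,10)$ there are infinitely many non-similar tight Euclidean $t$-designs in $\RR^n$ with each point on its own sphere. They have $28$, $276$, $120$, $2300$ and $98280$ points respectively.
\end{corollary}

\section{Concluding Remarks}

\begin{itemize}
\item[(1)] The conjecture of \cite{BBS} is now known for odd $t$, for $n=2$, for $t=2$ (by \cite{BBS}), and for the pairs in Corollary \ref{high}. We have not settled the other cases of even strength. The substitution in Theorem \ref{odd} is a translation of $\tau$. For even $t$ it destroys the symmetry required in Proposition \ref{transfer}(2).

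\item[(2)] Theorem \ref{main} and Proposition \ref{origin} cover every planar tight design on the least possible number of spheres. Proposition \ref{eqs} reduces the classification on more circles to explicit equations, and Section 4 gives families of solutions for every $t$. We do not claim that these families contain all solutions.
\end{itemize}

\end{document}
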